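\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\norm}[1]{\left\| #1\right\|}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[One velocity component in Lorentz spaces]
{The Navier-Stokes equations with one velocity component in borderline Lorentz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A solution of the three-dimensional Navier-Stokes equations is shown to be regular if, for some $q<\infty$, a single velocity component lies in $L^\infty_t(L^{3,q}_x)$ and its time derivative lies in $L^\infty_t(B^{-3}_{\infty,q})$. Both conditions are critical, no smallness is required, and nothing beyond finite energy is assumed of the other two components. The conditions hold whenever the whole velocity lies in $L^\infty_t(L^{3,q}_x)$, so the theorems of Escauriaza, Seregin and \v Sver\'ak and of Phuc are special cases. For $q=\infty$, small norms give regularity, and one-component bounds of any size, in a somewhat stronger norm, exclude Type~II singularities. The proofs rest on a new monotonicity formula for the scaled kinetic energy whose error term involves only one component.
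\end{abstract}

\maketitle

\section{Introduction}

We study the regularity of solutions to the Navier-Stokes equations
\begin{equation}\label{NS}
\partial_t u-\Delta u+\dv u\otimes u+\nabla p=0,\qquad \dv u=0,
\end{equation}
for a velocity $u=(u_1,u_2,u_3)$ and a pressure $p$ in three space dimensions. We consider both local solutions in $Q_1=B_1\times(-1,0)$ and solutions of the Cauchy problem with
\begin{equation}\label{IC}
u(\cdot,0)=a\in L^2(\RR^3),\qquad \dv a=0.
\end{equation}
Local solutions are taken to be suitable weak solutions (Definition \ref{SWS}). For the Cauchy problem we use the following class, in which Leray \cite{Ler} proved global existence.

\begin{definition}
A Leray-Hopf weak solution of \eqref{NS}--\eqref{IC} is a distributional solution $u$ that is weakly continuous from $[0,\infty)$ to $L^2(\RR^3)$, takes the value $a$ at $t=0$, and satisfies
$$\norm{u(\cdot,t)}_{L^2}^2+2\int_s^t\norm{\nabla u}_{L^2}^2\,dt'\le\norm{u(\cdot,s)}_{L^2}^2\qquad\text{for all } t>s,$$
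for $s=0$ and for a.e. $s>0$.
\end{definition}

The Ladyzhenskaya-Prodi-Serrin theorem gives smoothness and uniqueness when $u\in L^s_t(L^m_x)$ with $2/s+3/m=1$ and $m>3$. The borderline case $s=\infty$ is the content of the next theorem, in which $L^{3,q}$ denotes the Lorentz space. It is due to Escauriaza, Seregin and \v Sver\'ak \cite{ESS} for $L^{3,3}=L^3$, and to Phuc \cite{Phuc} for $q>3$.

\begin{theorem}\label{old}
Let $3\le q<\infty$. A suitable weak solution in $Q_1$ with
\begin{equation}\label{full}
u\in L^\infty(-1,0;L^{3,q}(B_1))
\end{equation}
is H\"older continuous on $\overline Q_{1/2}$. A Leray-Hopf weak solution that belongs to $L^\infty(0,T;L^{3,q}(\RR^3))$ is smooth on $\RR^3\times(0,T]$.
\end{theorem}

A Besov space version is proved in \cite{GKP}. For $q=\infty$ one should probably not expect regularity without smallness. Indeed, Alp\"oge and Buckmaster have announced a Type~I singularity with a discretely self-similar profile (see \cite[Section 1.3]{LR}). That announcement is not used here.

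A second way to improve Theorem \ref{old} is to ask less of the velocity. Criteria involving only $u_3$ go back to Neustupa and Penel \cite{NP}; see also Cao and Titi \cite{CT}, who treat $\partial_3p$ as well. Chae and Wolf \cite{CW} proved regularity for $u_3\in L^s_t(L^m_x)$ with $2/s+3/m<1$. Wang, Wu and Zhang \cite{WWZ} reached $2/s+3/m=1$, $3<m<\infty$, with $L^{s,1}_t$ in place of $L^s_t$. The critical condition $u_3\in L^s_t(\dot H^{1/2+2/s})$ suffices for $2\le s<\infty$ (see \cite{CZ,HLLZ} and the recent paper \cite{GXZ}).

Much less is known at the critical level when $s=\infty$, where the norm does not become small on short time intervals. Chemin, Gallagher and Zhang \cite{CGZ} showed that $\norm{u_3(\cdot,t)}_{\dot H^{1/2}}$ cannot tend to zero faster than a negative power of a logarithm at a blow-up time. The criteria of \cite{WZ,LZ} allow a large $u_3$, but they assume a critical bound on the whole velocity and a further condition at the final time. The $\epsilon$-regularity criterion of \cite{KRZ} also presupposes a scale invariant bound on the whole solution.

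The aim of this paper is to prove a version of Theorem \ref{old}, for large norms, whose hypothesis concerns one component only. We use the Besov space $B^{-3}_{\infty,q}$ of tempered distributions on $\RR^3$ with finite norm
$$\norm{f}_{B^{-3}_{\infty,q}}=\Big\| r^3\|e^{r^2\Delta}f\|_{L^\infty}\Big\|_{L^q((0,1),\,dr/r)}.$$
At small scales it has the scaling of $\partial_tu$. By real interpolation it contains the second derivatives of $L^{3,q}$ functions and the first derivatives of $L^{3/2,q}$ functions.

\begin{definition}\label{H}
Let $3\le q\le\infty$. A solution in $Q_1$ satisfies condition $(H_q)$ with constant $K$ if
\begin{equation}\label{H1}
\norm{u_3}_{L^\infty(-1,0;L^{3,q}(B_1))}\le K
\end{equation}
and, in the sense of distributions in $Q_1$,
\begin{equation}\label{H2}
\partial_tu_3=f+h,\qquad \norm{f}_{L^\infty(-1,0;B^{-3}_{\infty,q})}\le K,\qquad \Delta h=0.
\end{equation}
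We also say that $(H_q)$ holds if \eqref{H1} holds and \eqref{H2} holds with $\partial_3p$ in place of $\partial_tu_3$.
\end{definition}

No bound is imposed on $h$, which accounts for the harmonic part of the local pressure. Our main result is the following.

\begin{theorem}\label{local}
Let $(u,p)$ be a suitable weak solution in $Q_1$ that satisfies $(H_q)$ for some $q\in[3,\infty)$ and some $K<\infty$. Then $u$ is H\"older continuous on $\overline Q_{1/2}$.
\end{theorem}

For instance, it is enough that $u_3\in L^\infty_t(L^3_x)$ and $\partial_tu_3\in L^\infty_t(W^{-2,3}_x)$. Theorem \ref{local} contains the local part of Theorem \ref{old}. To see this, assume \eqref{full}, let $\tilde u=u\chi_{B_1}$, and let $\cR_i$ be the Riesz transforms. Then \eqref{H2} holds with
$$f=\Delta\tilde u_3-\dv(\tilde u_3\tilde u)-\partial_3\cR_i\cR_j(\tilde u_i\tilde u_j).$$
We stress that \eqref{H2} is used in the proof. Whether \eqref{H1} alone implies regularity remains open.

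At the endpoint $q=\infty$, one component still controls the size of the whole solution.

\begin{theorem}\label{endpoint}
There are absolute constants $\epsilon_*,C>0$ such that the following holds for every suitable weak solution in $Q_1$.

{\rm (i)} If $(H_\infty)$ holds with $K\le\epsilon_*$, then $u$ is H\"older continuous on $\overline Q_{1/2}$.

{\rm (ii)} Let $K\ge1$. Suppose that \eqref{H1} holds with $q=\infty$, and that one of $\partial_tu_3-\Delta u_3$ and $\partial_3p$ can be written in $Q_1$ as
\begin{equation}\label{HG}
\dv G+h,\qquad \norm{G}_{L^\infty(-1,0;L^{3/2,\infty}(B_1))}\le K^2,\qquad\Delta h=0.
\end{equation}
Then there is $r_*>0$ such that for all $(x_0,t_0)\in\overline Q_{1/2}$ and $0<r\le r_*$,
$$\esssup_{t_0-r^2<t<t_0}\ \frac1r\int_{B_r(x_0)}|u(x,t)|^2dx\le CK^{12}.$$
\end{theorem}

By Lemma \ref{standard} below, the other scaled energies are then bounded too. Thus in case (ii) every singularity in $\overline Q_{1/2}$ is of Type~I, in the sense of bounded scaled energies. For the Cauchy problem we obtain the following.

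\begin{theorem}\label{global}
Let $u$ be a Leray-Hopf weak solution of \eqref{NS}--\eqref{IC} with
$$u_3\in L^\infty(0,T;L^{3,q}(\RR^3)),\qquad \partial_tu_3\in L^\infty(0,T;B^{-3}_{\infty,q}).$$
Assume either that $3\le q<\infty$, or that $q=\infty$ and both norms are at most $\epsilon_*$. Then $u$ is smooth on $\RR^3\times(0,T]$. If also $a\in L^3(\RR^3)$, then $u\in L^5(\RR^3\times(0,T))$, and it is the only Leray-Hopf weak solution on $(0,T)$ with datum $a$.
\end{theorem}

By rotation, $u_3$ may be replaced by $u\cdot e$ for any unit vector $e$. So at a singularity these conditions fail in every direction.

The main difficulty is that $(H_q)$ gives no evident critical bound on $u_1$ and $u_2$, and so the blow-up argument of \cite{ESS,Phuc} cannot start. We obtain such a bound in two steps.

First, we test the pressure equation against a function of the form $\partial_3^2V(|x|)$. For a suitable $V$ this shows that the scaled kinetic energy is nondecreasing in the radius, up to an error that does not depend on the size of $u_1$ and $u_2$ (Lemma \ref{mono}). The idea of extracting monotonicity from the pressure equation is due to Seregin and \v Sver\'ak \cite{SS}, who used radial test functions and a one-sided bound on the pressure.

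Second, since the errors are not summable over scales, we bring in the viscosity. If the scaled energy reaches a large new maximum, the formula is nearly an equality at some larger scale. This forces the energy to lie close to a horizontal plane or a vertical line. The local energy inequality shows that such a concentration would dissipate more energy than is available (Lemma \ref{slab}).

The monotonicity formula also shows that a suitable blow-up limit vanishes at the final time. From there we conclude by backward uniqueness, as in \cite{ESS,Phuc}.

\section{Preliminaries and a monotonicity formula}

We write $x=(x',x_3)$ with $x'\in\RR^2$, and $Q_r(z)=B_r(x)\times(t-r^2,t)$ for $z=(x,t)$. The center is omitted when it is the origin. Repeated indices are summed from $1$ to $3$. The letters $C$ and $c$ denote positive absolute constants unless a dependence is indicated. We fix an even function $\zeta\in C_0^\infty(-1,1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1/2,1/2]$. For $z_0=(x_0,t_0)$ set
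\begin{align*}
A(z_0,r)&=\esssup_{t_0-r^2<t<t_0}\frac1r\int_{B_r(x_0)}|u|^2dx, &
D(z_0,r)&=\frac1r\int_{Q_r(z_0)}|\nabla u|^2dxdt,\\
U(z_0,r)&=\frac1{r^2}\int_{Q_r(z_0)}|u|^3dxdt, &
P(z_0,r)&=\frac1{r^2}\int_{Q_r(z_0)}|p|^{3/2}dxdt.
\end{align*}

\begin{definition}[\cite{CKN,Lin}]\label{SWS}
A pair $(u,p)$ is a suitable weak solution in a cylinder $Q$ if $u\in L^\infty_t(L^2_x)$, $\nabla u\in L^2$ and $p\in L^{3/2}$ on $Q$, and if \eqref{NS} and the inequality
$$\partial_t|u|^2-\Delta|u|^2+\dv\big((|u|^2+2p)u\big)+2|\nabla u|^2\le0$$
hold in the sense of distributions in $Q$.
\end{definition}

We always take the representative of $u$ that is weakly continuous in $L^2$ up to the final time. For a suitable weak solution in $Q_1$, we let $\cE\ge1$ be an upper bound for
$$\norm{u}^2_{L^\infty(-1,0;L^2(B_1))}+\norm{\nabla u}_{L^2(Q_1)}^2+\norm{p}_{L^{3/2}(Q_1)}.$$
If $s<t$ are Lebesgue points of $t\mapsto u(\cdot,t)\in L^2(B_1)$ and $0\le\phi\in C^2_0(B_1)$, then
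\begin{multline}\label{LEI}
\int|u(\cdot,t)|^2\phi+2\int_s^t\!\!\int|\nabla u|^2\phi\le\int|u(\cdot,s)|^2\phi\\
+\int_s^t\!\!\int\Big\{|u|^2\Delta\phi+\big(|u|^2+2(p-\bar p)\big)u\cdot\nabla\phi\Big\}
\end{multline}
for any $\bar p\in L^{3/2}$ that depends on time only.

A point is \emph{regular} if $u$ is H\"older continuous in a neighborhood of it relative to $\{t\le0\}$, and \emph{singular} otherwise. The next lemma is standard.

\begin{lemma}\label{standard}
Let $(u,p)$ be a suitable weak solution in $Q_1$.

{\rm (i)} If $z_0\in\overline Q_{3/4}$ and $A(z_0,r)\le M$ for all $r\le r_*\le1/8$, then
$$(A+D+U+P)(z_0,r)\le L\qquad\text{for } r\le r_{**},$$
where $L=L(M)$ and $r_{**}=r_{**}(\cE,r_*)>0$.

{\rm (ii)} For each $L$ there is $\epsilon(L)>0$ such that, if $P(z_0,r)\le L$ and $U(z_0,r)\le\epsilon(L)$ for some cylinder $Q_r(z_0)\subset Q_1$, then $z_0$ is regular. Moreover, each $\nabla^ku$ is continuous near $z_0$, and $|\nabla^ku(z_0)|\le C(k,L)r^{-k-1}$.
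\end{lemma}

\begin{proof}
We omit $z_0$. Interpolation, the local energy inequality, and the usual splitting of the pressure give, for $0<\theta\le1$,
\begin{gather}
U(r)\le C\big(A(r)^{3/4}D(r)^{3/4}+A(r)^{3/2}\big),\label{interp}\\
D(r/2)\le C\big(1+U(r)+P(r)\big),\qquad P(\theta r)\le C\big(\theta P(r)+\theta^{-2}U(r)\big).\nonumber
\end{gather}
For a small absolute $\theta$ and $r\le r_*$ it follows that
$$(D+P)(\theta r)\le C\big(1+\theta P(r)+\theta^{-2}U(r)\big)\le\tfrac12(D+P)(r)+C(M).$$
Iteration proves (i).

For (ii), recall from \cite[Lemma 2.2]{ESS} that there is an absolute $\epsilon_0$ such that $(U+P)(z,\rho)<\epsilon_0$ implies that each $\nabla^ku$ is H\"older continuous and bounded by $C_k\rho^{-k-1}$ on $\overline Q_{\rho/2}(z)$. We have $(U+P)(z_0,\theta r)\le C(\theta L+\theta^{-2}\epsilon)<\epsilon_0$ if first $\theta$ and then $\epsilon$ are small. The strict inequality persists at nearby centers.
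\end{proof}

We now introduce the weight
$$w=\eta^8,\qquad \eta(y)=(1-|y|^2)_+,$$
and note that $w\ge c$ on $B_{3/4}$. For $\overline B_r(x)\subset B_1$ put $v(y)=r\,u(x+ry,t)$ and define
$$E(x,r,t)=\int|v|^2w\,dy,\qquad S(x,r,t)=\int y_3^2\,|y'|^2\,|v|^2w\,dy.$$
Thus $E$ is the scaled kinetic energy. The quantity $S$ measures the part of it that lies away from the horizontal plane and the vertical line through $x$.

\begin{lemma}\label{mono}
Let $(u,p)$ be a suitable weak solution in $Q_1$ that satisfies $(H_q)$ with constant $K$, where $3\le q\le\infty$. Then for a.e. $t$ and every $x\in B_1$,
\begin{equation}\label{monoeq}
r\,\partial_rE(x,r,t)\ge S(x,r,t)-\alpha(r),\qquad 0<r<1-|x|,
\end{equation}
where $\alpha=\alpha_{x,t}\ge0$ and $\norm{\alpha}_{L^q(dr/r)}\le C(q)(K+K^2)$.
\end{lemma}

\begin{proof}
By \eqref{NS},
$$\partial_3\partial_i\partial_j(u_iu_j)=-\Delta\partial_3p=\Delta\big(\partial_tu_3-\Delta u_3+\dv(u_3u)\big).$$
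The harmonic term in \eqref{H2} drops out. Hence for a.e. $t$ and all $\psi\in C_0^\infty(B_1)$,
\begin{equation}\label{ident}
\int u_iu_j\,\partial_i\partial_j\partial_3\psi=(-1)^\sigma\langle f,\Delta\psi\rangle+\sigma\int u_3\big(\Delta^2\psi+u\cdot\nabla\Delta\psi\big).
\end{equation}
Here $\sigma=1$ if \eqref{H2} concerns $\partial_tu_3$, and $\sigma=0$ if it concerns $\partial_3p$. Since $f(\cdot,t)$ is a bounded functional on $W^{4,1}(\RR^3)$, the identity extends to $\psi\in C^6_0(B_1)$.

We use the rescaled form of \eqref{ident} for $v(y)=r\,u(x+ry,t)$, with
$$\psi=-\tfrac1{18}\,y_3\eta^9,\qquad g=\partial_3\psi=-\tfrac1{18}\eta^9+y_3^2\eta^8.$$
For $i,j\in\{1,2\}$ one computes
\begin{align*}
\partial_i\partial_jg&=\delta_{ij}(\eta^8-16y_3^2\eta^7)+y_iy_j(224y_3^2\eta^6-16\eta^7),\\
\partial_i\partial_3g&=y_iy_3(224y_3^2\eta^6-48\eta^7),\\
\partial_i\Delta\psi&=y_iy_3(224|y|^2\eta^6-112\eta^7).
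\end{align*}
Let $k=w+y\cdot\nabla w=\eta^8-16|y|^2\eta^7$, so that $r\partial_rE=-\int k|v|^2dy$. The first formula gives
$$\sum_{i,j\le2}v_iv_j\partial_i\partial_jg=k|v'|^2+16\eta^7(y_1v_2-y_2v_1)^2+224\eta^6y_3^2(y'\cdot v')^2.$$
By the other two formulas, the terms of $v_iv_j\partial_i\partial_jg-\sigma v_3v\cdot\nabla\Delta\psi$ that are linear in $v'$ have absolute value at most
$$C\eta^6|v_3|\,|y_3(y'\cdot v')|\le223\,\eta^6y_3^2(y'\cdot v')^2+Cv_3^2\chi_{B_1}.$$
The remaining terms are bounded by $Cv_3^2\chi_{B_1}$. On $B_1$ we also have
$$(y_1v_2-y_2v_1)^2+y_3^2(y'\cdot v')^2\ge y_3^2|y'|^2|v'|^2.$$
Therefore, pointwise,
$$v_iv_j\partial_i\partial_jg-\sigma v_3\,v\cdot\nabla\Delta\psi\ge k|v|^2+y_3^2|y'|^2|v|^2w-Cv_3^2\chi_{B_1}.$$
Integrating and using \eqref{ident}, we obtain \eqref{monoeq} with
$$\alpha=C(\beta+\beta^{1/2})+\Big|\Big\langle f,(\Delta\psi)\Big(\frac{\cdot-x}{r}\Big)\Big\rangle\Big|,\qquad \beta(r)=\frac1r\int_{B_r(x)}u_3^2.$$

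It remains to estimate $\alpha$. If $u_3^*$ is the decreasing rearrangement of $u_3(\cdot,t)$, then $\beta(r)\le r^{-1}\int_0^{|B_r|}(u_3^*)^2$. Hardy's inequality gives $\norm{\beta}_{L^{s/2}(dr/r)}\le C(s)\norm{u_3}^2_{L^{3,s}}$ for $2\le s\le\infty$. We apply this with $s=q$ and $s=2q$.

For the last term let $\Delta_j$, $j\ge-1$, be the Littlewood-Paley blocks, and put $c_j=2^{-3j}\norm{\Delta_jf}_{L^\infty}$. Then $\norm{(c_j)}_{\ell^q}\le C(q)K$. Since $\Delta\psi\in W^{4,1}$,
$$\Big|\Big\langle f,(\Delta\psi)\Big(\frac{\cdot-x}{r}\Big)\Big\rangle\Big|\le C\sum_jc_j\min\{(2^jr)^3,(2^jr)^{-1}\}.$$
Young's convolution inequality completes the proof.
\end{proof}

Given $\delta>0$ and $N\ge1$, we say that $u$ has \emph{property $(M_{\delta,N})$} if for a.e. $t$,
\begin{equation}\label{M}
E(x,r,t)+\int_r^RS(x,\rho,t)\frac{d\rho}\rho\le E(x,R,t)+\delta\Big(N+\log\frac Rr\Big)
\end{equation}
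whenever $0<r<R$ and $\overline B_R(x)\subset B_1$.

\begin{corollary}\label{cor}
If $(H_q)$ holds with $q<\infty$, then for every $\delta>0$ there is $N=N(\delta,K,q)$ such that $u$ has property $(M_{\delta,N})$. If $(H_\infty)$ holds, then $u$ has property $(M_{\delta,1})$ for every positive $\delta\ge C(K+K^2)$.
\end{corollary}

\begin{proof}
Integrate \eqref{monoeq}. With $K'=C(q)(K+K^2)$, the error is at most $K'(\log(R/r))^{1-1/q}$. For $q<\infty$ take $N=\max\{1,(K'/\delta)^q\}$.
\end{proof}

\section{Bounds for the scaled energy}

Inequality \eqref{M} still allows $E$ to grow logarithmically as $r\to0$. The following proposition rules this out. Only $\delta$ has to be small in it, while $N$ may be arbitrarily large.

\begin{proposition}\label{typeI}
There are absolute constants $\delta_0,C_0>0$ with the following property. If a suitable weak solution in $Q_1$ has property $(M_{\delta,N})$ with $\delta\le\delta_0$, then
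$$A(z_0,r)\le C_0\,\delta N^2\qquad\text{for all } z_0\in\overline Q_{3/4},\ 0<r\le r_*,$$
where $r_*=r_*(\cE,\delta,N)>0$.
\end{proposition}

The proof comes after two lemmas. In both, $u$ has property $(M_{\delta,N})$ with an arbitrary $\delta>0$, and $z_0=(x_0,t_0)\in\overline Q_{3/4}$ is fixed. We call a time \emph{good} if it is a Lebesgue point as in \eqref{LEI} and all assumptions made for a.e. $t$ hold at that time. Write $E(r,t)=E(x_0,r,t)$ and $S(r,t)=S(x_0,r,t)$, and set
$$\cA(r)=\sup\{E(r,t):\ t\text{ good},\ t_0-r^2<t<t_0\},\qquad 0<r\le1/8.$$
Then $A(z_0,r/2)\le C\cA(r)$.

Let $0<r_0\le1/8$, and let $t_1\in(t_0-r_0^2,t_0)$ be good. We call $(r_0,t_1)$ a \emph{peak of height} $M=E(r_0,t_1)$ if
\begin{equation}\label{peak}
\cA(\rho)\le M+\delta\Big(1+\log\frac\rho{r_0}\Big)\qquad\text{for } r_0\le\rho\le1/8.
\end{equation}
At the scales just above a peak the energy is almost constant. More precisely, if $2r_0\le R\le2e^Nr_0$, $j\ge0$ and $4^jR\le1/8$, then \eqref{M} and \eqref{peak} give
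\begin{equation}\label{pinch}
M-3\delta(N+j)\le E(4^jR,t_1)\le\cA(4^jR)\le M+3\delta(N+j).
\end{equation}

\begin{lemma}\label{exist}
Let $M_0\ge0$ and $\rho_0>0$. If $\cA(r)>M_0+\delta$ and $r$ is small enough in terms of $\cE$, $\delta$ and $\rho_0$, then there is a peak of height $M>M_0$ with $r_0\le\rho_0$.
\end{lemma}

\begin{proof}
Choose $r_0\in[r,1/8]$ and a good $t_1\in(t_0-r_0^2,t_0)$ such that
$$E(r_0,t_1)-\delta\log r_0\ge\sup_{r\le\rho\le1/8}\big(\cA(\rho)-\delta\log\rho\big)-\delta.$$
Then \eqref{peak} holds and $M>M_0+\delta\log(r_0/r)$. Since $M\le\cE/r_0$, we get $r_0\log(r_0/r)\le\cE/\delta$. For small $r$ this forces $r_0\le\rho_0$.
\end{proof}

The next lemma says that, above a high peak, thin slabs carry little energy.

\begin{lemma}\label{slab}
Let $0<\kappa<1/2$. There are $\Gamma=\Gamma(\kappa)\ge2$ and $\rho_*=\rho_*(\cE,\delta)\in(0,1/128]$ such that the following holds. Let $(r_0,t_1)$ be a peak of height $M\ge\Gamma\delta(1+\delta)N^2$, and let
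$$2r_0\le R\le\min\{2e^Nr_0,\rho_*\},\qquad \ell=\kappa\,(N+M)^{-1/2}.$$
Then $v(y,t)=R\,u(x_0+Ry,t)$ satisfies
\begin{equation}\label{slabeq}
\int_{\{|y_i|<\ell\}}|v(y,t_1)|^2w\,dy\le C_*\kappa M,\qquad i=1,2,3,
\end{equation}
with an absolute constant $C_*$.
\end{lemma}

\begin{proof}
Write $\cB_\rho=B_\rho(x_0)$, $R_j=4^jR$ and $M_j=(1+j)M$. Let $J\ge2$ be the largest integer with $R_J\le1/8$. Set
$$\tau=\frac{\delta N}{M(N+M)},\qquad I=(t_1-\tau R^2,t_1).$$
Since $\tau\le\delta/M\le1/2$ and $r_0\le R/2$, we have $I\subset(t_0-R^2,t_0)$. Moreover,
\begin{equation}\label{tau}
|I|R_j^{-2}M_j(1+M_j)\le16^{-j}(1+j)^2\,\tau M(1+M)\le\delta N.
\end{equation}
By \eqref{pinch},
\begin{equation}\label{L2}
\int_{\cB_{3R_j}}|u(x,t)|^2dx\le CM_jR_j\qquad\text{for good } t\in I,\ 0\le j<J.
\end{equation}
We first bound the dissipation
$$b_j=\frac1{R_j}\int_I\int|\nabla u|^2\,w\Big(\frac{x-x_0}{R_j}\Big)dxdt.$$

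\emph{Step 1: the energy flux.} Let $\gamma\in(0,1/4)$ be an absolute constant, to be fixed in Step 2. We take $\Gamma\ge\log(1/\gamma)$, and then the constants in this step do not depend on $\gamma$. Fix $j<J$ and a good $t\in I$. Put $\lambda=\gamma(1+M_j)^{-1/2}$ and $\rho=\lambda R_j$. As $\delta\le M^{1/2}$,
$$\delta\log(1/\lambda)\le\delta\log(1/\gamma)+\delta M_j^{1/2}\le2M_j.$$
Hence \eqref{M} and \eqref{L2} give, for every $x\in\cB_{2R_j}$,
$$\frac1\rho\int_{B_\rho(x)}|u|^2\le CE(x,2\rho,t)\le C\Big(E(x,R_j,t)+\delta N+\delta\log\frac1\lambda\Big)\le CM_j.$$
By the H\"older and Sobolev inequalities on $B_\rho(x)$,
$$\int_{B_\rho(x)}|u|^3\le\norm{u}_{L^2}\norm{u}^2_{L^4}\le CM_j^{1/2}\int_{B_\rho(x)}\big(\rho|\nabla u|^2+\rho^{-1}|u|^2\big).$$
Cover $\cB_{2R_j}$ by such balls with bounded overlap. Using \eqref{L2} we find
$$\int_{\cB_{2R_j}}|u|^3\le C\gamma R_j\int_{\cB_{3R_j}}|\nabla u|^2+C\gamma^{-1}M_j(1+M_j).$$
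By \eqref{tau} this yields
\begin{equation}\label{cubic}
R_j^{-2}\int_I\int_{\cB_{2R_j}}|u|^3\le C\gamma\,b_{j+1}+C\gamma^{-1}\delta N.
\end{equation}

Next write $p=p_1+p_2+p_3$, where
$$p_1=\cR_m\cR_n\big(u_mu_n\chi_{\cB_{2R_j}}\big),\qquad p_2=\cR_m\cR_n\big(u_mu_n\chi_{\cB_{2R_{J-1}}\setminus\cB_{2R_j}}\big).$$
The function $p_3$ is harmonic in $\cB_{2R_{J-1}}$, and $R_{J-1}>1/128$. Thus $\nabla p_3$ has norm at most $C\cE$ in $L^{3/2}(I;L^\infty(\cB_{R_{J-1}}))$. By \eqref{L2},
$$\norm{\nabla p_2}_{L^\infty(\cB_{R_j})}\le C\sum_{j<n<J}M_nR_n^{-3}\le CM_jR_j^{-3}.$$
Let $\bar p_j(t)=(p_2+p_3)(x_0,t)$ and
$$F_j=R_j^{-2}\int_I\int_{\cB_{R_j}}\big(|u|^3+|p-\bar p_j||u|\big).$$
By the Calder\'on-Zygmund inequality, the contribution of $p_1$ to $F_j$ is controlled by \eqref{cubic}. That of $p_2$ is at most $C|I|R_j^{-2}M_j^{3/2}\le C\delta N$. That of $p_3$ is at most $C\cE^{3/2}|I|^{1/3}\le C\cE^{3/2}R^{2/3}$, which is below $\delta$ if $\rho_*$ is small. Therefore
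\begin{equation}\label{flux}
F_j\le C\gamma\,b_{j+1}+C\gamma^{-1}\delta N,\qquad 0\le j<J.
\end{equation}

\emph{Step 2: the dissipation.} Apply \eqref{LEI} on $(s,t_1)$ with the test function $R_j^{-1}w((x-x_0)/R_j)$, and let $s$ decrease to $\inf I$ through good times. By \eqref{pinch} the two energy terms almost cancel:
$$E(R_j,s)-E(R_j,t_1)\le6\delta(N+j).$$
Together with \eqref{tau}, \eqref{L2} and \eqref{flux}, this gives
$$b_j\le C\gamma\,b_{j+1}+C\gamma^{-1}\delta(N+j),\qquad0\le j<J.$$
Fix $\gamma$ so that the first coefficient is at most $1/4$. Since $4^{-J}b_J\le CR\,\cE\le\delta$ for small $\rho_*$, iteration gives $b_0+b_1\le C\delta N$. Hence
\begin{equation}\label{budget}
b_0+F_0\le C\delta N.
\end{equation}

\emph{Step 3: the energy in a slab.} Let $X$ be the left side of \eqref{slabeq}, and let $\phi(y)=w(y)\zeta(y_i/(2\ell))$. By \eqref{LEI}, \eqref{L2} and \eqref{budget}, for every good $s\in I$,
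$$X\le\int|v(y,s)|^2\phi\,dy+C\ell^{-2}\tau M+C\ell^{-1}\delta N.$$
The mean value over $s\in I$ of $\int|\nabla v(y,s)|^2w\,dy$ is $b_0/\tau\le CM(N+M)$. We may thus choose $s$ so that $V=\eta^4v(\cdot,s)$ satisfies
$$\norm{V}_{L^2}^2\le CM,\qquad\norm{\nabla V}^2_{L^2}\le CM(N+M).$$
The integral of $|V|^2$ over any plane $\{y_i=\text{const}\}$ is at most $\norm{V}_{L^2}\norm{\nabla V}_{L^2}$. So $\int|v(y,s)|^2\phi\,dy\le C\ell M(N+M)^{1/2}$. Inserting the values of $\ell$ and $\tau$, we get
$$X\le C\big(\kappa M+\kappa^{-2}\delta N+\kappa^{-1}\delta N(N+M)^{1/2}\big).$$
Finally, $\delta N\le\delta N^{3/2}\le M/\Gamma$ and $\delta NM^{1/2}\le M/\Gamma^{1/2}$. Taking $\Gamma\ge\kappa^{-4}$ proves \eqref{slabeq}.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{typeI}}]
Let $\kappa\in(0,1/2)$ be an absolute constant, chosen below. Set
$$\delta_0=\kappa^4/48,\qquad M_0=\big(2\Gamma(\kappa)+48\kappa^{-4}\big)\delta N^2.$$
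It suffices to show that $\cA(r)\le M_0+\delta$ when $r$ is small in terms of $\cE$, $\delta$ and $N$. If not, Lemma \ref{exist} gives a peak of height $M>M_0$ with $2e^Nr_0\le\rho_*$. By \eqref{M} and \eqref{peak},
$$\int_{r_0}^{2e^Nr_0}S(\rho,t_1)\frac{d\rho}\rho\le\delta\big(1+N+2\log(2e^N)\big)\le6\delta N.$$
Hence $S(R,t_1)\le6\delta$ for some $R\in[2r_0,2e^Nr_0]$. Let $v(y)=R\,u(x_0+Ry,t_1)$, and let $\ell$ be as in Lemma \ref{slab}. By \eqref{pinch}, the measure $|v|^2w\,dy$ has total mass at least $9M/10$. We estimate its mass on three sets that cover $B_1$.

By \eqref{M} and \eqref{pinch}, the ball $B_\kappa$ has mass at most
$$C\kappa\,E(2\kappa R,t_1)\le C\kappa\log(1/\kappa)M.$$
By Lemma \ref{slab}, the set $\{|y_1|<\ell\}\cup\{|y_3|<\ell\}$ has mass at most $2C_*\kappa M$. We fix $\kappa$ so that these two bounds add up to at most $4M/10$.

On the remaining set, $|y_3|$ and $|y'|$ are both at least $\ell$, and one of them is at least $\kappa/\sqrt2$. Its mass is therefore at most
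$$2\kappa^{-2}\ell^{-2}S(R,t_1)\le12\kappa^{-4}\delta(N+M).$$
It follows that $M\le24\kappa^{-4}\delta(N+M)$. Since $\delta\le\delta_0$, we get $M\le48\kappa^{-4}\delta N$, which contradicts $M>M_0$.
\end{proof}

\section{Proof of Theorems \ref{local} and \ref{endpoint}}

For $L>0$, let $\mathcal K_L$ be the class of pairs $(v,\pi)$ on $\RR^3\times(-\infty,0)$ that are suitable weak solutions in every $Q_r$ and satisfy
$$(A+D+U+P)(z,r)\le L\qquad\text{for all } z\in\RR^3\times(-\infty,0],\ r>0.$$
We use the standard compactness property of suitable weak solutions (see \cite[Theorem 2.2]{Lin}). Suppose that for each such $z$ and $r$, a sequence $(v_k,\pi_k)$ is suitable in $Q_r(z)$ and obeys this bound for all large $k$. Then a subsequence converges to an element $(v,\pi)$ of $\mathcal K_L$, with $v_k\to v$ in $L^3(Q_r)$ for every $r$. Since $\partial_tv_k$ is locally bounded in $L^{3/2}_t(W^{-1,3/2}_x)$, we also have $v_k(\cdot,t)\rightharpoonup v(\cdot,t)$ in $L^2_{\rm loc}$ for every $t\le0$.

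\begin{lemma}\label{far}
Let $(v,\pi)\in\mathcal K_L$ and $v_3\in L^\infty(-\infty,0;L^{3,q}(\RR^3))$. Then there is $R_0$ such that every $\nabla^kv$, $k\ge0$, is bounded and continuous on $\{|x|\ge R_0\}\times[-1,0]$.
\end{lemma}

\begin{proof}
By Lemma \ref{standard}(ii), it is enough to show that $\int_{Q_2(x,0)}|v|^3\to0$ as $|x|\to\infty$. Let $|x_k|\to\infty$, and let $(\tilde v,\tilde\pi)\in\mathcal K_L$ be a subsequential limit of the translates of $(v,\pi)$ by $x_k$. We must show that $\tilde v=0$.

Since $L^{3,q}\subset L^2+L^4$, dominated convergence gives $\int_{Q_r(x_k,0)}v_3^2\to0$ for each $r$. Thus $\tilde v_3=0$. Every rescaled solution $\lambda\tilde v(\lambda x,\lambda^2t)$ therefore satisfies $(H_\infty)$ with $K=0$, and we may take $\cE$ to depend only on $L$. By Corollary \ref{cor} and Proposition \ref{typeI}, for each $\delta\in(0,\delta_0]$ the solution $\tilde v$ satisfies $A(0,r)\le C_0\delta$ for $r\le\lambda r_*(\cE,\delta,1)$. Let $\lambda\to\infty$ and then $\delta\to0$.
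\end{proof}

\begin{proposition}\label{ancient}
Under the hypotheses of Theorem \ref{local}, suppose that $z_0=(x_0,t_0)\in\overline Q_{1/2}$ is singular. Then there are $L$ and $(v,\pi)\in\mathcal K_L$ such that
$$v_3\in L^\infty(-\infty,0;L^{3,q}(\RR^3)),\qquad v(\cdot,0)=0,\qquad\int_{Q_1}|v|^3dxdt>0.$$
\end{proposition}

\begin{proof}
By Corollary \ref{cor} with $\delta=\delta_0$, Proposition \ref{typeI} and Lemma \ref{standard}(i), there are $L$ and $R\in(0,1/8]$ such that
\begin{equation}\label{allbounded}
(A+D+U+P)(z,r)\le L\qquad\text{for } z\in\overline Q_{3/4},\ r\le R.
\end{equation}
As $z_0$ is singular, Lemma \ref{standard}(ii) gives $U(z_0,r)>\epsilon(L)$ for all $r\le R$.

Now apply Corollary \ref{cor} with an arbitrary $\delta>0$. For a.e. $t\in(t_0-R^2,t_0)$ and all $r<R$,
$$\int_r^RS(x_0,\rho,t)\frac{d\rho}\rho\le L+\delta\Big(N(\delta,K,q)+\log\frac Rr\Big).$$
By weak continuity in time, weak lower semicontinuity of $S$, and Fatou's lemma, this also holds at $t=t_0$. Divide by $\log(R/r)$, let $r\to0$, and then let $\delta\to0$. We obtain
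$$\liminf_{\rho\to0}S(x_0,\rho,t_0)=0.$$

Choose $\rho_k\to0$ with $S(x_0,\rho_k,t_0)\le k^{-6}$. Put $r_k=\rho_k/k$ and
$$v_k(y,s)=r_ku(x_0+r_ky,t_0+r_k^2s),\qquad\pi_k(y,s)=r_k^2p(x_0+r_ky,t_0+r_k^2s).$$
By \eqref{allbounded}, a subsequence converges to some $(v,\pi)\in\mathcal K_L$, and $\int_{Q_1}|v|^3\ge\epsilon(L)$. The scale invariant bound \eqref{H1} passes to the limit. Finally,
$$\int_{B_{k/2}}y_3^2|y'|^2|v_k(y,0)|^2dy\le Ck^5S(x_0,\rho_k,t_0)\le C/k.$$
Hence $v(\cdot,0)=0$ almost everywhere.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{local}}]
Suppose that $\overline Q_{1/2}$ contains a singular point. Take $v$ from Proposition \ref{ancient} and $R_0$ from Lemma \ref{far}. The rest of the argument follows \cite{ESS}. On any region where $v$ and its spatial derivatives are bounded, the vorticity $\omega=\operatorname{curl}v$ has bounded derivatives $\partial_t\omega$, $\nabla\omega$, $\nabla^2\omega$, and
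$$|\partial_t\omega-\Delta\omega|\le\Lambda(|\omega|+|\nabla\omega|)$$
for some constant $\Lambda$. For bounded functions with these properties, the following two results are proved in \cite[Theorems 5.1 and 4.1]{ESS}.

(a) If the region is $\{x_3>R_0\}\times(-1,0]$ and $\omega(\cdot,0)=0$ there, then $\omega$ vanishes in the whole region.

(b) If the region is $B_\rho(x)\times(t',t]$ and $\omega$ vanishes to infinite order at $(x,t)$, then $\omega(\cdot,t)=0$ in $B_\rho(x)$.

By (a), $\omega=0$ on $\{x_3>R_0\}\times(-1,0]$. By \cite{CKN,Lin}, the singular set of $v$ has one-dimensional parabolic Hausdorff measure zero. So for a.e. $t\in(-1,0)$ all points of $\overline B_{R_0}\times\{t\}$ are regular. For such $t$, Lemmas \ref{standard}(ii) and \ref{far} show that $v$ and its spatial derivatives are bounded on $\RR^3\times(t',t]$ for some $t'<t$. Applying (b) to large balls centered in $\{x_3>R_0\}$, we get $\omega(\cdot,t)=0$ in $\RR^3$.

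Thus $v(\cdot,t)$ is harmonic. Since $\int_{B_r}|v(x,t)|^2dx\le Lr$ for large $r$, it vanishes. This holds for a.e. $t\in(-1,0)$ and contradicts $\int_{Q_1}|v|^3>0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{endpoint}}]
(i) By Corollary \ref{cor} and Proposition \ref{typeI}, if $\epsilon_*$ is small then $A(z_0,r)\le C\epsilon_*\le1$ for $z_0\in\overline Q_{1/2}$ and small $r$. Lemma \ref{standard}(i) gives $(D+P)(z_0,r)\le L$ for small $r$, with an absolute constant $L$. By \eqref{interp}, $U(z_0,r)\le C\epsilon_*^{3/4}$. For small $\epsilon_*$, Lemma \ref{standard}(ii) shows that $z_0$ is regular.

(ii) Condition $(H_\infty)$ holds with constant $CK^2$. So $u$ has property $(M_{\delta,N})$ with $\delta=CK^4$ and any $N\ge1$. Now $\delta$ is not small, and we need a different reason for the energy to concentrate in thin slabs.

Let $\kappa$ be a small absolute constant, chosen below, and let $M_0=C_1K^{12}$ with $C_1$ large in terms of $\kappa$. By Lemma \ref{exist}, it suffices to exclude a peak $(r_0,t_1)$ of height $M>M_0$ with $r_0$ small in terms of $\cE$ and $K$. The notion of a peak does not involve $N$, so we may take
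$$N=\log M,\qquad H=\tfrac12\kappa^{-2}(N+M)^{1/2},\qquad R=2Hr_0.$$
For large $C_1$ we have $M\ge\Gamma\delta(1+\delta)N^2$ and $2\le H\le e^N$. Also $R\le\kappa^{-2}(2\cE r_0)^{1/2}\le\rho_*$, because $Mr_0\le\cE$. Thus Lemma \ref{slab} applies, and $\ell R=r_0/\kappa$.

Let $v(y)=r_0u(x_0+r_0y,t_1)$, and keep the letter $G$ for the rescaled field $r_0^2G(x_0+r_0y,t_1)$. Put $Z=\{|y'|<H,\ |y_3|<H\}$. The definition of $M$, \eqref{pinch} and \eqref{slabeq} give
\begin{equation}\label{three}
\int_{B_1}|v|^2\ge M,\qquad\int_Z|v|^2\le CHM,\qquad\int_{Z\cap\{|y_i|<1/\kappa\}}|v|^2\le C\kappa HM.
\end{equation}
Under \eqref{HG}, identity \eqref{ident} becomes
\begin{equation}\label{identG}
\int v_iv_j\,\partial_i\partial_j\partial_3\psi=\int(\pm G+\sigma v_3v)\cdot\nabla\Delta\psi.
\end{equation}
With $\langle y'\rangle=(1+|y'|^2)^{1/2}$, we choose $\psi=\psi_1(y')\psi_2(y_3)$, where
$$\psi_1(y')=\langle y'\rangle\,\zeta\Big(\frac{|y'|}H\Big),\qquad\psi_2(y_3)=\int_0^{y_3}\Big[\zeta\Big(\frac s2\Big)-\frac2H\zeta\Big(\frac sH\Big)\Big]ds.$$
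Then $\psi\in C_0^\infty(Z)$ and $|\psi_2|\le C$. Moreover $|\nabla^k\psi_1|\le C\langle y'\rangle^{1-k}$ for $0\le k\le3$, and
$$\nabla^2\psi_1\ge\big(c\,\chi_{\{|y'|\le1\}}-CH^{-1}\big)\,{\rm Id}.$$
Let $Z'=Z\cap\{|y_3|<2\}$. The terms on the left of \eqref{identG} with $i,j\le2$ add up to at least
$$c\int_{B_1}|v'|^2-\frac CH\int_{Z'}|v|^2-\frac CH\int_Z\frac{|v|^2}{\langle y'\rangle}\ \ge\ cM-CK^2-C\kappa M.$$
Here we used \eqref{three}, and split the last integral at $|y_1|=1/\kappa$. We fix $\kappa$ so that the right side is at least $cM/2-CK^2$.

All other terms in \eqref{identG} are bounded by
$$C\int|v_3||v|\,\varphi_1+C\int\big(|G|+v_3^2\big)\varphi_2,$$
where $\varphi_1=\chi_{Z'}+\langle y'\rangle^{-2}\chi_Z$ and $\varphi_2=H\chi_{Z'}+\chi_Z$. We have $\norm{\varphi_1}_{L^{6,2}}\le CH^{1/3}$ and $\norm{\varphi_2}_{L^{3,1}}\le CH^{5/3}$. By H\"older's inequality in Lorentz spaces, \eqref{three}, and $H\le CM^{1/2}$,
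$$M\le CK(HM)^{1/2}H^{1/3}+CK^2H^{5/3}\le CKM^{11/12}+CK^2M^{5/6}.$$
Hence $M\le CK^{12}$ with $C$ independent of $C_1$. This is a contradiction when $C_1$ is large.
\end{proof}

\section{Proof of Theorem \ref{global}}

For a.e. $s\in(0,T)$ we have $u(\cdot,s)\in H^1(\RR^3)$, and the energy inequality holds starting from $s$. Fix such an $s$. By weak-strong uniqueness, $u$ coincides on $[s,T_*)$ with the maximal strong solution with datum $u(\cdot,s)$. We claim that $T_*>T$.

Suppose that $T_*\le T$. On $\RR^3\times(s,T_*)$ the solution is smooth, $u\in L^3$, and $p=\cR_i\cR_j(u_iu_j)\in L^{3/2}$. Let $r=\frac12\min\{1,(T_*-s)^{1/2}\}$. Then $(u,p)$ is suitable in $Q_{2r}(x,T_*)$ for each $x\in\RR^3$. Rescaling this cylinder to $Q_1$ does not increase the norms in $(H_q)$. By Theorem \ref{local} if $q<\infty$, and by Theorem \ref{endpoint}(i) if $q=\infty$, $u$ is bounded on $Q_r(x,T_*)$.

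As $|x|\to\infty$, $(U+P)((x,t),r)\to0$ uniformly for $t\in[T_*-r^2,T_*]$. So Lemma \ref{standard}(ii) bounds $u$ uniformly for large $|x|$ and these $t$. Thus $u$ is bounded on $\RR^3\times(T_*-r^2,T_*)$, which is impossible at a finite maximal time \cite{Ler}. This proves the claim.

Since $s$ can be arbitrarily small, $u$ is smooth on $\RR^3\times(0,T]$. For every $s'>0$ it is bounded on $\RR^3\times(s',T)$, and hence lies in $L^5$ there. If $a\in L^3(\RR^3)$, local solvability in $L^3$ and weak-strong uniqueness give $u\in L^5(\RR^3\times(0,s'))$ for some $s'>0$ (see \cite[Theorem 7.4]{ESS}). Therefore $u\in L^5(\RR^3\times(0,T))$, and uniqueness follows from the Ladyzhenskaya-Prodi-Serrin theorem. \qed

\end{document}
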